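\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{A short proof of the Gauss congruences for determinants of logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beukers, Houben and Straub showed that determinants of logarithmic derivatives of rational functions satisfy Gauss congruences. We prove this by taking the logarithmic derivative of Euler's congruence and integrating by parts. The argument works for Laurent series over any $p$-torsion-free ring with a Frobenius lift. As an application, we recover their classification for denominators that are linear in all but one variable, without using Minton's theorem.
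\end{abstract}

\section{Introduction}

A Laurent series $\sum_{\bk\in\Z^n}c_{\bk}\bx^{\bk}$ in $\bx=(x_1,\ldots,x_n)$ with rational coefficients satisfies the \emph{Gauss congruences} for a prime $p$ if no $c_{\bk}$ has $p$ in its denominator and
\[
c_{p^r\bk}\equiv c_{p^{r-1}\bk}\pmod{p^r}\qquad(\bk\in\Z^n,\ r\geq1).
\]
The model is $1/(1-ax)$ with $a\in\Z$, for which the condition amounts to Euler's congruence $a^{p^r}\equiv a^{p^{r-1}}\pmod{p^r}$. A rational function $P/Q$ can be expanded at each vertex of the Newton polytope $N(Q)$, the convex hull of the exponents occurring in $Q$. It has the \emph{Gauss property} if each of these expansions satisfies the Gauss congruences for almost all (that is, all but finitely many) primes.

The purpose of this paper is to give a short proof of the main theorem of Beukers, Houben and Straub \cite{bhs}. We write $\theta_i=x_i\,\partial/\partial x_i$.

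\begin{theorem}[{\cite[Theorem 1.1]{bhs}}]\label{thm:main}
For any $f_1,\ldots,f_m\in\Q(\bx)^\times$ with $m\leq n$, the determinant
\begin{equation}\label{eq:det}
\det\left(\frac{\theta_if_j}{f_j}\right)_{1\leq i,j\leq m}
\end{equation}
has the Gauss property.
\end{theorem}

The proof in \cite{bhs} reduces to series with constant term $1$ in a common cone and factors each of these into an infinite product of binomials. It treats determinants of binomials by an explicit expansion and a valuation estimate for the matrix of exponents, and then sums over all tuples of factors. A separate argument transfers the congruences from one vertex to the others.

None of these steps is needed in Section~\ref{sec:det}, where the proof consists of two observations. First, the logarithmic derivative of Euler's congruence shows that the substitution $\bx\mapsto\bx^p$ changes each column of \eqref{eq:det} by a gradient, modulo $p^r$. Second, such a change alters the determinant by a sum of derivatives $\theta_ig_i$, whose coefficients at exponents in $p^r\Z^n$ are divisible by $p^r$. The same lines prove the version for rings with a Frobenius lift \cite[Theorem~4.4]{bhs}, under weaker hypotheses (Theorem~\ref{thm:series}).

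The ingredients have a history. The fact that Frobenius, divided by $p$, fixes $\mathrm{d}f/f$ up to an exact form goes back to the Dieudonn\'e--Dwork lemma. Together with its extension to wedge products, it underlies Kato's syntomic symbol \cite{kato} (see also \cite{am}), where the primitive is a $p$-adic logarithm. Katz \cite{katz} and Beukers and Vlasenko \cite{bv} obtain congruences from the divisibility of the coefficients of exact forms. In particular, the Cartier operator is used in \cite{bv} to prove Gauss congruences when $N(Q)$ has no lattice points besides its vertices; see also \cite{vlasenko}. A related integrality theorem for residues of logarithmic forms is proved by Gorchinskiy and Osipov \cite{go} using algebraic $K$-theory. Our contribution is to apply the mechanism of Dwork and Kato to Theorem~\ref{thm:main}, with an Euler quotient in place of the logarithm. As a result, no $p$-adic series, completions or cohomology appear.

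In Section~\ref{sec:linear}, we deduce the two classification results of \cite{bhs}.

\begin{theorem}[{\cite[Theorem 1.5]{bhs}}]\label{thm:class}
Let $P=\sum_{\bk}P_{\bk}(z)\bx^{\bk}$ and $Q=\sum_{\bk}Q_{\bk}(z)\bx^{\bk}\neq0$ lie in $\Z[z,\bx]$, with $Q$ of degree at most $1$ in each $x_i$. The Gauss property holds for $P/Q$ exactly when, for every $\bk$ with $P_{\bk}\neq0$, we have $Q_{\bk}\neq0$ and the Gauss property holds for $P_{\bk}/Q_{\bk}$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.4]{bhs}}]\label{cor:linear}
Let $P,Q\in\Z[\bx]$, with $Q\neq0$ of degree at most $1$ in each $x_i$. The Gauss property for $P/Q$ is equivalent to $N(P)\subseteq N(Q)$.
\end{corollary}

The original proof of Theorem~\ref{thm:class} uses Minton's description \cite{minton} of the univariate rational functions with the Gauss property, which is derived in \cite{bhs} from the Frobenius density theorem. We need neither result.

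\section{Preliminaries on Laurent series}\label{sec:laurent}

Let $R$ be a commutative ring and $\alpha$ a linear form on $\mathbb{R}^n$. We denote by $L_\alpha(R)$ the ring of series $\sum_{\bk\in\Z^n}c_{\bk}\bx^{\bk}$ over $R$ which, for each real $T$, have only finitely many nonzero terms with $\alpha(\bk)\leq T$. The $\theta_i$ are commuting derivations of this ring. An element
\begin{equation}\label{eq:unit}
c\,\bx^{\boldsymbol{v}}(1-g),\qquad c\in R^\times,\quad \alpha>0\text{ on the exponents of }g,
\end{equation}
is a unit, with inverse $c^{-1}\bx^{-\boldsymbol{v}}(1+g+g^2+\cdots)$.

Call $\alpha$ \emph{generic} if it is injective on $\Z^n$. In that case, every nonzero $Q\in\Z[\bx^{\pm1}]$ has the form \eqref{eq:unit} over $\Q$, where $\boldsymbol{v}$ is the vertex of $N(Q)$ at which $\alpha$ is smallest. This embeds $\Q(\bx)$ in $L_\alpha(\Q)$, compatibly with the $\theta_i$. The image of $P/Q$ is, by definition, its expansion at $\boldsymbol{v}$. Every vertex occurs, since the forms that are minimal only at a given vertex make up a nonempty open set. Thus a rational function has the Gauss property if and only if, for each generic $\alpha$, its image in $L_\alpha(\Q)$ satisfies the Gauss congruences for almost all primes.

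Let $\Z_{(p)}$ be the ring of rationals with denominator prime to $p$. The polynomial $Q$ above is a unit of $L_\alpha(\Z_{(p)})$ whenever $p\nmid c$. Hence, for generic $\alpha$, \emph{a nonzero rational function is a unit of $L_\alpha(\Z_{(p)})$ for almost all $p$}.

\section{Determinants of logarithmic derivatives}\label{sec:det}

Let $p$ be a prime that is not a zero divisor in $R$. Let $\phi$ be a \emph{Frobenius lift}, that is, a ring endomorphism of $R$ with $\phi(c)\equiv c^p\pmod p$ for all $c\in R$. The main example is $R=\Z_{(p)}$ with $\phi$ the identity. For any $\alpha$, put $L=L_\alpha(R)$ and define a ring endomorphism $\sigma$ of $L$ by
\[
\Bigl(\sum c_{\bk}\bx^{\bk}\Bigr)^\sigma=\sum\phi(c_{\bk})\,\bx^{p\bk}.
\]
Since $p$th powers modulo $p$ can be taken term by term, and $\theta_i\bx^{\bk}=k_i\bx^{\bk}$, we have
\begin{equation}\label{eq:sigma}
f^p\equiv f^\sigma\pmod p,\qquad \theta_i(f^\sigma)=p\,(\theta_if)^\sigma.
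\end{equation}

Throughout, $q$ denotes a power $p^r$ with $r\geq1$. We write $F\sim_q G$ if the coefficients of $F$ and $G$ agree modulo $q$ at all exponents in $q\Z^n$. Note that
\begin{equation}\label{eq:exact}
\theta_ig\sim_q0\qquad\text{for all }g\in L.
\end{equation}
Over $R$, the Gauss congruences for $F=\sum c_{\bk}\bx^{\bk}$ read $c_{p^r\bk}\equiv\phi(c_{p^{r-1}\bk})\pmod{p^r}$. In other words, they say that $F\sim_qF^\sigma$ for every $q$.

Fix $m\leq n$, and let $\bth h$ be the column with entries $\theta_1h,\ldots,\theta_mh$.

\begin{definition}
A column $\ba=(a_i)\in L^m$ is \emph{closed} if $\theta_ia_l=\theta_la_i$ for all $i,l\leq m$. It is \emph{admissible} if it is closed and, for every $q$, there is $h\in L$ such that
\[
\ba-\bth h\equiv\ba^\sigma\pmod q.
\]
\end{definition}

\begin{lemma}\label{lem:euler}
For every unit $f\in L$, the column $\ba=\bth f/f$ is admissible.
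\end{lemma}

\begin{proof}
The column is closed because $\theta_i(\theta_lf/f)=\theta_i\theta_lf/f-(\theta_if)(\theta_lf)/f^2$ is symmetric in $i$ and $l$.

By the binomial theorem, $u\equiv v\pmod{p^s}$ with $s\geq1$ implies $u^p\equiv v^p\pmod{p^{s+1}}$. So \eqref{eq:sigma} gives Euler's congruence $f^q\equiv(f^\sigma)^{q/p}\pmod q$. As $f^\sigma$ is a unit, we may write it as
\[
f^q=(f^\sigma)^{q/p}\,(1+qh),\qquad h\in L.
\]
All factors here are units. Taking logarithmic derivatives and using \eqref{eq:sigma}, we get
\[
q\,\ba=q\,\ba^\sigma+q\,\frac{\bth h}{1+qh}.
\]
Now cancel $q$ and reduce modulo $q$.
\end{proof}

The identity in the next proof is classical. It says that the product of an exact form and closed forms is exact.

\begin{lemma}\label{lem:parts}
If $\ba_1,\ldots,\ba_m$ are admissible, then $F=\det(\ba_1,\ldots,\ba_m)$ satisfies the Gauss congruences for $p$.
\end{lemma}

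\begin{proof}
For $h\in L$ and closed columns $\bb_j=(b_{i,j})_i$, we have
\[
\det(\bth h,\bb_2,\ldots,\bb_m)=\sum_{\pi\in\mathfrak{S}_m}\operatorname{sgn}(\pi)\,\theta_{\pi(1)}\bigl(h\,b_{\pi(2),2}\cdots b_{\pi(m),m}\bigr).
\]
Indeed, expand the right side by the product rule. The terms in which $h$ is differentiated give the left side. Those containing $\theta_{\pi(1)}b_{\pi(j),j}$ cancel in pairs on exchanging $\pi(1)$ and $\pi(j)$, because $\bb_j$ is closed.

By \eqref{eq:exact}, a determinant of closed columns is therefore unchanged up to $\sim_q$ when $\bth h$ is subtracted from one column. The new column is again closed. Given $q$, choose $h_j$ with $\ba_j-\bth h_j\equiv\ba_j^\sigma\pmod q$. Changing one column at a time, we find
\[
F\sim_q\det(\ba_1-\bth h_1,\ldots,\ba_m-\bth h_m)\sim_q\det(\ba_1^\sigma,\ldots,\ba_m^\sigma)=F^\sigma.\qedhere
\]
\end{proof}

Together, the two lemmas give the following.

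\begin{theorem}\label{thm:series}
For any units $f_1,\ldots,f_m$ of $L_\alpha(R)$, the determinant \eqref{eq:det} satisfies the Gauss congruences for $p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be generic. For almost all $p$, the $f_j$ are units of $L_\alpha(\Z_{(p)})$, and Theorem~\ref{thm:series} applies.
\end{proof}

\begin{remark}
In \cite[Theorem~4.4]{bhs}, $R$ is a domain of characteristic $0$ in which $(p)$ is prime. The $f_j$ have constant term $1$ and are supported in a cone $C$ such that some $\alpha$ is positive on $C\setminus\{\boldsymbol{0}\}$. (We take cones to be closed, which ensures that such series can be multiplied.) The sets $\{\boldsymbol{w}\in C:\alpha(\boldsymbol{w})\leq T\}$ are then bounded, so the $f_j$ lie in $L_\alpha(R)$, and they are units by \eqref{eq:unit}. That result is thus a special case of Theorem~\ref{thm:series}.
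\end{remark}

\section{The classification result}\label{sec:linear}

Lemma~\ref{lem:parts} does not require the columns to be logarithmic derivatives, and this is what makes Minton's theorem unnecessary. The triangular determinant below is a variant of the one in \cite[Proposition~5.1]{bhs}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:class}]
The Gauss property is preserved by sums. We therefore fix $\bk\in\{0,1\}^n$ such that $Q_{\bk}\neq0$ and $g=P_{\bk}/Q_{\bk}$ has the Gauss property, and we show that $P_{\bk}\bx^{\bk}/Q$ has it too.

Let $S_j\neq0$ be the sum of the terms of $Q$ in which $x_1,\ldots,x_j$ have exponents $k_1,\ldots,k_j$. Thus $S_0=Q$ and $S_n=Q_{\bk}\bx^{\bk}$. For $1\leq j\leq n$, put $e_j=2k_j-1=\pm1$ and
\[
f_j=\frac{x_j^{e_j}S_{j-1}}{S_j}=x_j^{e_j}+\frac{x_j^{e_j}(S_{j-1}-S_j)}{S_j}.
\]
Every term of $S_{j-1}-S_j$ has degree $1-k_j=k_j-e_j$ in $x_j$. So $x_1^{k_1}\cdots x_j^{k_j}$ cancels from the last fraction, leaving it free of $x_1,\ldots,x_j$. Hence $\theta_if_j=0$ for $1\leq i<j$, while $\theta_jf_j/f_j=e_jS_j/S_{j-1}$. It follows that
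\begin{equation}\label{eq:triangular}
\det\left(\frac{\theta_if_j}{f_j}\right)_{1\leq i,j\leq n}=\pm\frac{Q_{\bk}\bx^{\bk}}{Q}.
\end{equation}

We now apply Section~\ref{sec:det} to all $n+1$ variables, with $\bth=(\theta_z,\theta_1,\ldots,\theta_n)^{\mathsf T}$ and $\theta_z=z\,\partial/\partial z$. Fix a generic $\alpha$. For almost all $p$, the $f_j$ are units of $L=L_\alpha(\Z_{(p)})$, and the expansion of $g$, a series in $z$ alone, satisfies the Gauss congruences. These congruences say that the coefficient of $z^\ell$ in $g-g^\sigma$ lies in $\ell\,\Z_{(p)}$ for every $\ell\in\Z$. So $g-g^\sigma=\theta_zh$ for a series $h\in L$ in $z$ alone, and the closed column $\ba_0=(g,0,\ldots,0)^{\mathsf T}$ is admissible. By \eqref{eq:triangular},
\[
\det\left(\ba_0,\frac{\bth f_1}{f_1},\ldots,\frac{\bth f_n}{f_n}\right)=\pm\frac{P_{\bk}\bx^{\bk}}{Q},
\]
and this satisfies the Gauss congruences for $p$ by Lemmas~\ref{lem:euler} and~\ref{lem:parts}.
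\end{proof}

\begin{example}
For $Q=1-x_1-x_2$ and $\bk=\boldsymbol{0}$, the construction gives
\[
f_1=\frac{1-x_1-x_2}{x_1(1-x_2)},\qquad f_2=\frac{1-x_2}{x_2},
\]
and the determinant \eqref{eq:triangular} is $1/Q=\sum_{a,b\geq0}\binom{a+b}{a}x_1^ax_2^b$. Both $f_j$ are units of $L_\alpha(\Z)$ for $\alpha(a,b)=a+b$. Theorem~\ref{thm:series} thus yields the familiar Gauss congruences for binomial coefficients, at every prime.
\end{example}

For the converse we use the following lemma, which adapts the arguments of \cite[Propositions~3.5 and~3.8]{bhs} to a single variable.

\begin{lemma}\label{lem:restrict}
Suppose that $F\in\Q(\by,t)$ has the Gauss property. Then $F$, as a function of $t$, has no pole at $0$ or $\infty$, and both $F(\by,0)$ and $F(\by,\infty)$ have the Gauss property.
\end{lemma}

\begin{proof}
Replacing $t$ by $1/t$ only reflects the exponents in the expansions, so it suffices to treat $t=0$. We may assume $F\neq0$ and write $F=t^dA/B$ with $A,B\in\Z[\by,t]$ not divisible by $t$. Let $\beta$ be a generic form on the exponents of $\by$. Choose $M$ such that $\alpha(\bk,\ell)=\beta(\bk)+M\ell$ is generic, and so large that the term of $B$ minimizing $\alpha$ is free of $t$. By the geometric series, the image of $F$ in $L_\alpha(\Q)$ is
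\[
t^dG+(\text{terms of higher degree in }t),
\]
where $G\neq0$ is the image of $A(\by,0)/B(\by,0)$ in $L_\beta(\Q)$.

Suppose that $d<0$, and let $c\,\by^{\bk}$ be a nonzero term of $G$. Since $pd<d$, the coefficient of $\by^{p\bk}t^{pd}$ in $F$ vanishes. Hence $c\equiv0\pmod p$ for almost all $p$, which is impossible. If $d>0$, then $F(\by,0)=0$. If $d=0$, then $G$ is the expansion of $F(\by,0)$, and its Gauss congruences are among those of $F$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:class}]
We use induction on $n$, the case $n=0$ being trivial. Suppose that $P/Q$ has the Gauss property. Put $t=x_n$, and write $P=\sum_iP^{(i)}t^i$ and $Q=Q^{(0)}+Q^{(1)}t$. Let $P^{(i)}\neq0$. By Lemma~\ref{lem:restrict}, there is no pole at $t=0$ or $t=\infty$, so $\operatorname{ord}_tQ\leq i\leq\deg_tQ$. As $\deg_tQ\leq1$, one of these inequalities is an equality. Therefore $Q^{(i)}\neq0$, and $P^{(i)}/Q^{(i)}$ is the value of $P/Q$ at $t=0$ or at $t=\infty$. It has the Gauss property by the same lemma. The induction hypothesis now gives the claim for all $\bk$ with $k_n=i$.
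\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Constants have the Gauss property. By Theorem~\ref{thm:class}, $P/Q$ therefore has it exactly when every exponent of $P$ is an exponent of $Q$. Each lattice point of $N(Q)$ is an extreme point of the cube $[0,1]^n\supseteq N(Q)$, and hence an exponent of $Q$. So the condition is equivalent to $N(P)\subseteq N(Q)$.
\end{proof}

\end{document}
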